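\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title{\scshape On the modularity of $3$-regular graphs at high resolution and of random graphs near the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cutting a spanning forest into pieces gives a simple lower bound on the modularity of a sparse graph. Lichev and Mitsche showed that this bound is not tight for supercritical random graphs. We find the asymptotic size of the gain in two settings.

First, when the resolution parameter $\gamma$ tends to infinity with $\gamma=o(n/\log^2n)$, \emph{every} $3$-regular graph of order $n$ has modularity at least $\frac23+\frac{1-o(1)}{3\log_2\gamma}$, and the random $3$-regular graph attains this value. This answers, at high resolution, a question of McDiarmid and Skerman.

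Second, we treat critical degree sequences, a case left open by Lichev and Mitsche. The transition takes place in a window of width $n^{-1/4}$. For $G(n,p)$ with $np=1+\eps\to1$, one minus the modularity is asymptotic to $4/(|\eps|n)$ below the window, to a constant times $n^{-3/4}$ at its center, and to $4\eps^3/3$ above it. The constant is expressed through optimal partitions of the Brownian tree. For $\eps\gg n^{-1/4}\sqrt{\log n}$, the gain over the spanning forest bound is asymptotic to $4\eps^3/(3\log_2(1/\eps))$.
\end{abstract}

\section{Introduction}
Modularity, defined by Newman and Girvan~\cite{NG}, is the quantity maximized by many community detection algorithms. A high value is evidence of communities only if it exceeds what sparsity or chance would produce. This leads to two basic problems: to find the modularity of random graphs, and to find the modularity that all graphs of a given sparsity must have.

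Let $G$ have $n$ vertices and $m\ge1$ edges. For $A\subseteq V(G)$, write $e(A)$ for the number of edges inside $A$ and $\vol(A)$ for the sum of the degrees in $A$. The modularity of a partition $\mathcal A$ of $V(G)$ at \emph{resolution} $\gamma>0$ is
\[
q_\gamma(\mathcal A)=\frac1m\sum_{A\in\mathcal A}e(A)-\frac{\gamma}{4m^2}\sum_{A\in\mathcal A}\vol(A)^2 .
\]
The subtracted term is the \emph{degree tax}. We let $q^*_\gamma(G)$ be the maximum over all partitions, so that $q^*=q_1^*$ is the usual modularity. The parameter $\gamma$, due to Reichardt and Bornholdt~\cite{RB}, is increased when one looks for smaller communities.

Let $CC(G)$ be the set of components of $G$. If the degrees are positive and bounded, cutting a spanning forest into pieces of order about $\sqrt n$ gives
\begin{equation}\label{trivial}
q^*(G)\ge\frac{n-|CC(G)|}{m}-o(1).
\end{equation}
For connected $3$-regular graphs this is $2/3-o(1)$. Lichev and Mitsche~\cite{LM} proved that the uniformly random $3$-regular graph $G_3(n)$ beats $2/3$ by a constant, asymptotically almost surely (a.a.s.). McDiarmid and Skerman~\cite[Section 8]{MS2} asked whether $G_3(n)$ has asymptotically the lowest modularity of all $3$-regular graphs. Our first two theorems determine the gain over $2/3$ at high resolution and show that $G_3(n)$ minimizes it.

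\begin{theorem}\label{all}
Let $\gamma\to\infty$ with $\gamma=o(n/\log^2n)$. Then every $3$-regular graph $G$ of order $n$ satisfies
\[
q_\gamma^*(G)\ge\frac23+\frac{1-o(1)}{3\log_2\gamma}.
\]
\end{theorem}

\begin{theorem}\label{random}
Let $\gamma\to\infty$ with $\gamma\le n$. Then a.a.s.
\[
q_\gamma^*(G_3(n))\le\frac23+\frac{1+o(1)}{3\log_2\gamma}.
\]
\end{theorem}

Since $q^*\ge q_\gamma^*$ and $\gamma$ may grow arbitrarily slowly, Theorem~\ref{all} gives a constant $\delta>0$ such that all large $3$-regular graphs satisfy $q^*\ge2/3+\delta$. So the phenomenon found in~\cite{LM} does not need randomness.

High resolution also arises for the usual modularity. An emerging giant component is essentially a subdivided $3$-regular graph with large trees attached, and the trees inflate the degree tax. This brings us to the critical regime. Let $G_n$ be a uniformly random graph with degrees $(d_v)_{v\in[n]}$, of which $n_j$ are equal to $j$. We assume that
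\begin{equation}\label{assume}
\frac{n_j}{n}\to p_j\ \ (j\ge0),\qquad p_1>0,\qquad \sum_v\exp(d_v)=O(n),\qquad
\eps:=\frac1{2m}\sum_vd_v(d_v-2)\to0 .
\end{equation}
For bounded degrees this is the case $Q=0$ left open in~\cite{LM}, apart from the degenerate situation in which almost all degrees equal $2$. Set
\[
\sigma^2=\frac{\sum_jj(j-1)(j-2)p_j}{\sum_jjp_j}>0,\qquad \lambda_n=\frac{\eps m^{1/4}}{\sigma}.
\]

To describe the limit, let $\omega_x$ be a Brownian excursion of length $x$. A \emph{branch} is an interval $[a,b]\subseteq[0,x]$ with $\omega_x(a)=\omega_x(b)=\min_{[a,b]}\omega_x$. Branches are the subtrees of the Brownian tree coded by $\omega_x$. Any $k\ge0$ branches divide $[0,x]$ into classes, where two points are in the same class if they lie in the same branches. Let $\varphi(\omega_x)$ be the infimum, over all such choices, of $k$ plus the sum of the squared Lebesgue measures of the classes. For $\lambda\le0$ define
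\[
\nu_\lambda(dx)=\frac{\exp(-\lambda^2x/2)}{\sqrt{2\pi}\,x^{5/2}}\,dx,\qquad
F(\lambda)=\int_0^\infty\E\varphi(\omega_x)\,\nu_\lambda(dx).
\]
Remark~\ref{numbers} shows that $F$ is positive and finite, with $2.13<F(0)<2.33$. Below, $X\sim Y$ means that $X/Y\to1$ in probability.

\begin{theorem}\label{critical}
Assume \eqref{assume}.
\begin{enumerate}
\item If $\lambda_n\to-\infty$, then $1-q^*(G_n)\sim\dfrac{2}{|\eps|m}$.
\item If $\lambda_n\to\lambda\in\mathbb R$, then $m^{3/4}(1-q^*(G_n))$ and its inverse are bounded in probability. If moreover $\lambda\le0$, then
\[
1-q^*(G_n)\sim\frac{2F(\lambda)}{\sigma\,m^{3/4}}.
\]
\item If $\lambda_n\to+\infty$, then $1-q^*(G_n)\sim\dfrac{4\eps^3}{3\sigma^4}$. If moreover $\lambda_n/\sqrt{\log n}\to\infty$, then
\[
q^*(G_n)-\frac{n-|CC(G_n)|}{m}\sim\frac{4\eps^3}{3\sigma^4\log_2(1/\eps)}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{gnp}
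Theorem~\ref{critical} holds for $G(n,p)$ with $np\to1$, with $\eps$, $\sigma$ and the factor $m$ on the right-hand sides replaced by $np-1$, $1$ and $n/2$. In particular,
\[
1-q^*(G(n,1/n))\sim2^{7/4}F(0)\,n^{-3/4}.
\]
\end{corollary}

\noindent\textbf{Related work.}
We refer to~\cite{MS3} for a survey. The bound $2/3-o(1)$ for all $3$-regular graphs is from~\cite{MS1}. In~\cite{LM} it is shown that a.a.s.\ $0.667026\le q^*(G_3(n))\le0.789998$. That paper also finds the asymptotics of $1-q^*$ for strictly subcritical bounded degree sequences, and improves \eqref{trivial} by an unspecified constant for strictly supercritical ones. Janson and Thomason~\cite{JT} studied, to first order, the cost of breaking a sparse random graph into small components.

For $G(n,p)$ with $np=1+\eps\to1$, McDiarmid and Skerman~\cite{MS2} proved that $1-q^*=\Theta(1/(|\eps|n))$ when $\eps\le-n^{-1/4}\sqrt{\log n}$. The partition into components is optimal in that range, and Skerman~\cite{Sk} showed that it stops being optimal soon afterwards. For small fixed $\eps>0$, it is shown in~\cite{MS2} that $1-q^*<16\eps^2$, and the question of a matching bound is raised there. As $\eps$ may tend to $0$ arbitrarily slowly, Corollary~\ref{gnp} shows that the true value is $(4/3+o_{\eps\to0}(1))\eps^3$. For fixed $\eps$, the upper bound in this last statement already follows from the argument behind \eqref{trivial}.

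\medskip\noindent\textbf{Overview of the proofs.}
A partition beats \eqref{trivial} by keeping cycles inside its parts. As in~\cite{LM}, we create cycles by adding short paths. The new point is that every $3$-regular graph has a subgraph, on roughly a $1/k$ fraction of its vertices or fewer, that uses only about $\log_2k$ vertices per independent cycle. Growing balls, as in the Moore bound~\cite{AHL}, loses a factor of $2$ here. We avoid this loss by joining randomly chosen vertices. Deleting the subgraph and suppressing vertices of degree $2$ leads to another $3$-regular graph, so the step can be repeated. A count of even subgraphs shows that nothing better is possible in the random graph.

For Theorem~\ref{critical}, a martingale estimate controls the rough shape of $G_n$. At the critical point the main contribution comes from about $n^{1/4}$ trees of order about $\sqrt n$, and the largest components are negligible. Above the window we apply the two arguments of the previous paragraph to the kernel.

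\medskip\noindent\textbf{Notation.}
In the proofs, graphs may have loops and multiple edges. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges, and $c(G)=e(G)-v(G)+|CC(G)|$ for the \emph{cycle rank}. The \emph{core} of $G$ is its largest subgraph of minimum degree at least $2$. The \emph{kernel} is obtained from the core by discarding the components that are cycles and suppressing the vertices of degree $2$. The symbols $O_p$ and $o_p$ refer to bounds in probability, $\eps_+=\max(\eps,0)$, and $C$ is a constant that may change from line to line.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{prelim} collects the tools. Theorems~\ref{all}, \ref{random} and~\ref{critical} are proved in Sections~\ref{lower}, \ref{upper} and~\ref{general}. Section~\ref{disc} says what remains open.

\section{Preliminaries}\label{prelim}
\subsection*{Graph theoretic preliminaries}
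For a partition $\mathcal A$, let $\cut(\mathcal A)$ be the number of edges between different parts, and let $G_{\mathcal A}$ be $G$ without these edges. Then
\begin{equation}\label{cut}
\cut(\mathcal A)=c(G)-c(G_{\mathcal A})+|CC(G_{\mathcal A})|-|CC(G)|.
\end{equation}
The cycle space of $G$ over $\mathbb F_2$ has dimension $c(G)$, which gives the next lemma.

\begin{lemma}\label{even}
At most $2^{c(G)}$ edge sets of $G$ have a prescribed set of vertices of odd degree. In particular, two distinct vertices are joined by at most $2^{c(G)}$ paths.\qed
\end{lemma}

We also need a weighted variant of \cite[Lemma 2.1]{LM}.

\begin{lemma}\label{split}
Let $s>0$, and let $T$ be a forest with nonnegative vertex weights of total $W$. Suppose that, for each vertex $v$, the weight of $v$ together with all but at most three of the components of $T-v$ adjacent to $v$ is at most $s$. Then deleting at most $W/s$ edges splits $T$ into trees of weight at most $4s$.
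\end{lemma}
\begin{proof}
If some tree has weight more than $4s$, root it and take a lowest vertex $v$ whose subtree has weight at least $s$. The subtrees of the children of $v$ have weight less than $s$, so that of $v$ has weight at most $4s$. Delete the edge above $v$ and repeat.
\end{proof}

\subsection*{Probabilistic preliminaries}
We work in the \emph{configuration model}, where vertex $v$ has $d_v$ half-edges and all half-edges are paired uniformly at random. For $3$-regular sequences, and under \eqref{assume}, the result is simple with probability bounded away from $0$~\cite{J1}. Hence it suffices to prove our theorems in this model.

\begin{lemma}\label{kernel}
Given its degrees, the kernel of a configuration model is a configuration model. The expected number of unicyclic components is $O(\log m)$.
\end{lemma}
\begin{proof}
While some vertex has exactly one unpaired half-edge, reveal its partner. The remaining half-edges are those of the core, and they are paired uniformly. Next, while there is a vertex of degree $2$, reveal the partner of one of its half-edges. If this forms a loop, discard the vertex; otherwise contract the new edge. Each step leaves a uniform pairing, and we end with the kernel. Discarded vertices correspond to unicyclic components. When $2i$ half-edges remain, a loop forms with probability $1/(2i-1)$.
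\end{proof}

\begin{lemma}\label{conn}
A configuration model with $r$ edges and minimum degree at least $3$ is connected with probability tending to $1$ as $r\to\infty$, uniformly in the degrees.
\end{lemma}
\begin{proof}
Let $h(x)=-x\log x-(1-x)\log(1-x)$ and $a\le r/2$. A set of volume $2a$ contains at most $2a/3$ of the at most $2r/3$ vertices, so there are at most $\exp(\frac{2r}3h(a/r))$ such sets. Each is paired internally with probability
\[
\binom ra\Big/\binom{2r}{2a}\le\binom ra^{-1}\le\sqrt{8a}\exp(-rh(a/r)).
\]
The union bound gives $\sum_{1\le a\le r/2}\sqrt{8a}\,(a/r)^{a/3}=o(1)$.
\end{proof}

Finally, we use the results of van der Hofstad, Janson and Luczak on the size and the complexity of the largest component. They need only a uniformly integrable third moment of the degrees, which \eqref{assume} provides.

\begin{theorem}[\cite{HJL}]\label{giant}
Assume \eqref{assume} and $\eps n^{1/3}\to\infty$. The largest component has $(4+o_p(1))\eps m/\sigma^2$ edges and cycle rank $(4/3+o_p(1))\eps^3m/\sigma^4$.\qed
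\end{theorem}

\section{Lower bound for all $3$-regular graphs}\label{lower}
We first find one small subgraph with many cycles.

\begin{lemma}\label{dense}
For every integer $D\ge1$ there is $C$ such that the following holds for all large integers $\ell$. Every $3$-regular graph $K$ of order $n\ge1$ has a subgraph $P$ with
\[
1\le c(P)\le C(n2^{-\ell}+1)\qquad\text{and}\qquad v(P)\le(1+1/D)(\ell+1)\,c(P).
\]
\end{lemma}
\begin{proof}
A cycle of length at most $\ell$ has these properties, so assume that the girth exceeds $\ell$.

Suppose that two vertices are joined by at least $2^D$ paths of length at most $\ell$. Start from one of them. While the union of the chosen paths has cycle rank less than $D$, Lemma~\ref{even} shows that another path contains a new edge, and adding it raises the rank. Thus at most $D+1$ paths give rank at least $D$. Delete edges until the rank is exactly $D$.

We may now assume that any two vertices are joined by fewer than $2^D$ paths of length at most $\ell$. There are $\frac34n2^\ell$ paths of length $\ell$. Hence there is a family $\mathcal P$ of at least $n2^{\ell-D-1}$ of them, no two with the same pair of ends. In particular $n\ge2^{\ell-D}$. Let $S$ be a uniformly random set of
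\[
s=\lceil8(D+1)2^{D-\ell}n\rceil+1
\]
vertices, and note that $p:=s/n=O_D(2^{-\ell})$. A path of $\mathcal P$ is \emph{active} if both its ends are in $S$. The expected number of active paths is at least $2^{\ell-D-1}s(s-1)/n\ge4(D+1)s$.

Condition on a given path being active, and let $f$ be a middle edge of it. We bound the probability that another active path contains $f$.
\begin{itemize}
\item At most $\ell2^\ell$ paths of length $\ell$ contain $f$. Those sharing no end with our path are active with probability at most $p^2$.
\item Let $u$ be an end of our path. By the girth assumption, both ends of $f$ are at distance at least $\ell/2-1$ from $u$. A path of length $\ell$ from $u$ through $f$ reaches $f$ in fewer than $2\cdot2^D$ ways, and continues in at most $2^{\ell/2+1}$ ways. Any other such path in $\mathcal P$ is active with probability at most $p$.
\end{itemize}
The total is $O_D(2^{-\ell/2})\le1/2$. So for some $S$ there are $(D+1)s$ active paths, each with an edge that lies on none of the others. Add them one at a time to the edgeless graph on $S$. Each path has both ends in the current graph and brings a new edge, so it increases $e-v$ by at least $1$. The result has cycle rank at least $Ds$ and at most $(D+1)s(\ell+1)$ vertices. Delete edges until the rank is exactly $Ds$.
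\end{proof}

Iterating Lemma~\ref{dense} yields a spanning forest that can be cut anywhere.

\begin{lemma}\label{forest}
For every $\eta>0$ there is $C$ such that the following holds for all large integers $\ell$. Let the core of $G$ have maximum degree at most $3$. Then $G$ has a maximal spanning forest $T$ such that the partition $\mathcal A$ obtained by deleting any $j$ edges of $T$ satisfies
\[
\cut(\mathcal A)\le c(G)\left(1-\frac1{(1+\eta)\ell}\right)+Cj\,\big(c(G)2^{-\ell}+1\big).
\]
\end{lemma}
\begin{proof}
Fix $D>2/\eta$. We construct vertex-disjoint subgraphs $B_1,B_2,\dots$ of $G$. Let $H$ be $G$ without the vertices of the subgraphs found so far, and stop if $H$ is a forest. If a component of the core of $H$ is a cycle, take this cycle. Its removal lowers $c(H)$ by $1$.

Otherwise the kernel $K$ of $H$ is $3$-regular, $c(K)=c(H)$ and $v(K)\le2c(G)$. Take $P\subseteq K$ from Lemma~\ref{dense} and replace it by its core. Let the next subgraph be the subdivision of $P$ in $H$. At most $3v(P)-e(P)\le2v(P)$ edges of $K$ meet $V(P)$, and at most $|CC(P)|\le c(P)$ components of $K$ are contained in $V(P)$. Hence $c(H)$ drops by at most
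\[
c(K)-c(K-V(P))\le v(P)+c(P)\le(1+\eta)\ell\,c(P).
\]
At the end, $\sum_ic(B_i)\ge c(G)/((1+\eta)\ell)$, and $c(B_i)\le C(c(G)2^{-\ell}+1)$ for every $i$.

Choose $T$ to contain a maximal spanning forest of each $B_i$. After $j$ edges of $T$ are deleted, all but at most $j$ of the $B_i$ are subgraphs of $G_{\mathcal A}$, and $|CC(G_{\mathcal A})|=|CC(G)|+j$. The lemma follows from \eqref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Fix $\eta>0$ and set
\[
\ell=\lceil(1+\eta)\log_2\gamma\rceil,\qquad
\theta=\min\Big\{\log\gamma,\sqrt{n/(\gamma\log^2\gamma)}\Big\},\qquad
k=\theta\gamma\log\gamma,\qquad s=3n/k.
\]
Then $\theta\to\infty$, and both $k$ and $kn2^{-\ell}$ are $o(n/\log\gamma)$. Make each component of volume less than $s$ a part. There are at most $k$ other components, so their union has cycle rank at most $n/2+k$. Apply Lemma~\ref{forest} to this union, and split the forest by Lemma~\ref{split}, with the degrees as weights. This deletes at most $k$ edges of the forest, so
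\[
\cut(\mathcal A)\le\frac n2\left(1-\frac1{(1+\eta)\ell}\right)+o\left(\frac n{\log\gamma}\right).
\]
All parts have volume at most $4s$, so the degree tax is at most $4\gamma/k=o(1/\log\gamma)$. Since $m=3n/2$ and $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Upper bound for random $3$-regular graphs}\label{upper}
The next lemma allows larger degrees because we will also apply it to the kernel of $G_n$.

\begin{lemma}\label{entropy}
For every $\eta>0$ there is $k_0$ with the following property. Let $K$ be a configuration model of minimum degree at least $3$, let $N=e(K)-v(K)$, and let $k_0\le k\le N$. With probability tending to $1$ as $N\to\infty$, uniformly in $k$ and the degrees, every subgraph $H\subseteq K$ whose components all have cycle rank at most $N/k$ satisfies
\[
c(H)\le(1+\eta)N/\log_2k.
\]
\end{lemma}
\begin{proof}
Note that $e(K)\le3N$ and $v(K)\le2N$. Put $x=\lceil(1+\eta)N/\log_2k\rceil$. Call a pairing \emph{bad} if $K$ is connected and violates the conclusion. By Lemma~\ref{conn}, it suffices to show that bad pairings are rare.

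In a bad pairing, we may delete edges and pass to the core to obtain such an $H$ with $c(H)=x$ and minimum degree at least $2$. Let $T$ be a maximal spanning forest of $H$, and unpair the $x$ other edges of $H$. We call the resulting partial pairing, together with $T$, a \emph{frame}. Each tree of $T$ carries at most $2N/k$ of the $2x$ free half-edges. So at most $(2N/k)^x$ completions of a frame pair every free half-edge within its own tree. If $f$ is the number of frames, there are therefore at most $f(2N/k)^x$ bad pairings.

Each frame has $(2x-1)!!$ completions in all, and each of them has at most $x+1$ components. We bound the number of frames with a given completion $K'$. Such a frame is determined by the $x$ new edges and by their union $H'$ with $T$. The graph $H'$ has minimum degree at least $2$ and $e(H')-v(H')\le x$, so it has at most $2x$ vertices of odd degree. Since $c(K')\le N+x+1$, Lemma~\ref{even} bounds the number of these frames by
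\[
B=\binom{3N}{x}\sum_{i\le2x}\binom{2N}{i}\,2^{N+x+1}.
\]
Thus $f\cdot(2x-1)!!$ is at most $B$ times the number of pairings. The probability of a bad pairing is at most
\[
\frac{(2N/k)^xB}{(2x-1)!!}\le2^Nk^{-x}\left(\frac{CN}{x}\right)^{4x}\le2^{-\eta N}(C\log_2k)^{4x}\le2^{-\eta N/2}
\]
when $k_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
Write $c(A)$ for the cycle rank of the graph induced by $A$. Since $e(A)\le|A|+c(A)$,
\[
q_\gamma(\mathcal A)\le\frac23+\sum_{A\in\mathcal A}\left(\frac{2c(A)}{3n}-\frac{\gamma|A|^2}{n^2}\right).
\]
As $c(A)\le3|A|/2$, the terms with $|A|\ge n/\gamma$ are not positive. The other parts have $c(A)\le3N/\gamma$, where $N=n/2$. By Lemma~\ref{entropy} with $k=\gamma/3$, a.a.s.\ their cycle ranks sum to at most $(1+o(1))n/(2\log_2\gamma)$, for all partitions at once.
\end{proof}

\section{Degree sequences near criticality}\label{general}
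In this section $G$ is the configuration model under \eqref{assume}. Thus $m$ and $n_1$ have order $n$, and the maximum degree is $\Delta=O(\log n)$. Let $K$ be the kernel of $G$, and let $N=e(K)-v(K)$. We study the \emph{cost}
\[
\Phi=m(1-q^*(G))=\min_{\mathcal A}\Big(\cut(\mathcal A)+\frac1{4m}\sum_{A\in\mathcal A}\vol(A)^2\Big).
\]
Splitting a part into its components does not increase the cost. Hence $\Phi=\sum_\Gamma\Phi(\Gamma)$, where $\Phi(\Gamma)$ is the same minimum over partitions of the component $\Gamma$ into connected parts. A partition of $\Gamma$ into $j$ parts costs at least $j-1+e(\Gamma)^2/(jm)$. It follows that $\Phi(\Gamma)\le e(\Gamma)^2/m$ always, and that
\begin{equation}\label{basic}
\Phi(\Gamma)=\frac{e(\Gamma)^2}{m}\ \text{ if }e(\Gamma)\le\sqrt m,\qquad
\Phi(\Gamma)\ge\frac{e(\Gamma)}{\sqrt m}\ \text{ if }e(\Gamma)\ge\sqrt m.
\end{equation}

Call a half-edge $h$ \emph{$y$-short} if its edge is a bridge and the side of this bridge not containing $h$ is a tree with at most $y^{-2}$ vertices. Otherwise call it \emph{$y$-long}. Half-edges of the core are $y$-long for every $y$. Put $y_0=\max\{C_0\eps,n^{-0.3}\}$ for a large constant $C_0$. The next estimate is in the spirit of the martingale arguments of Nachmias and Peres~\cite{NP}.

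\begin{lemma}\label{long}
Let $y_0\le y\le1$, and let $U$ be a set of at most $3y^{-2}$ vertices. Condition on a partial pairing among the half-edges of $U$ that leaves at most $2\Delta$ of them unpaired. Then any given $j\le4$ of the unpaired ones are all $y$-long with probability $O(y^j)$.
\end{lemma}
\begin{proof}
We explore from the $j$ half-edges in turn, regarding $U$ as discovered. An exploration starts with one active half-edge, and each step reveals the partner of an active half-edge. A \emph{clash} occurs if the partner belongs to a discovered vertex. Otherwise we discover a vertex, of degree $d$ say, and its other half-edges become active. The number $S_i$ of active half-edges then changes by $d-2$. We stop at the first time $\tau$ at which there is a clash, or $S_\tau=0$, or $S_\tau\ge1/y$, or $\tau=\lfloor y^{-2}\rfloor$. The exploration \emph{fails} unless it reaches $0$ with no clash. An exploration from a $y$-long half-edge must fail.

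At all times at most $7y^{-2}$ vertices are discovered, and they carry $O(1/y+\Delta)$ unpaired half-edges. We use $\exp(-z)\ge1-z$ in general, $\exp(y)\ge1+y+y^2/2$ for vertices of degree $1$, and $d(d-2)\ge-1$ for discovered vertices. This gives
\[
\sum_{v\text{ undiscovered}}d_v\big(\exp(-y(d_v-2))-1\big)\ge\frac{y^2}2(n_1-7y^{-2})-y(2m\eps+7y^{-2}).
\]
Since $y\ge y_0$ and $C_0$ is large, the right side exceeds the number of possible clashing partners by at least $y^2n_1/4$. So there is a constant $\alpha>0$ such that
\[
M_i=\exp(-yS_i-\alpha y^2i)\,\mathbf 1\{\text{no clash up to step }i\}
\]
is a submartingale up to time $\tau$. Therefore $\E(1-M_\tau)\le1-\exp(-y)\le y$. Now $1-M_\tau$ is always at least a constant times $y^2\tau$, and it is at least a positive constant on failure. Thus, conditionally on the earlier explorations, failure has probability $O(y)$ and $\E\tau=O(1/y)$.

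An exploration may clash with another of the $j$ given half-edges, in which case we skip that one. This has probability $O(\E\tau/n)=O(y^2)$, as $y^3n\ge1$. Multiplying the conditional bounds proves the lemma.
\end{proof}

We draw some consequences. Let $W_k$ be the number of edges in components with at least $k$ edges. An edge with two $y$-short halves lies in a tree component with fewer than $2y^{-2}$ edges. Also, $N$ is at most the number of triples of core half-edges at a common vertex. Hence
\begin{equation}\label{WN}
\E W_k=O\big(n(\eps_++k^{-1/2})\big)\quad(1\le k\le n^{0.6}),\qquad \E N=O(ny_0^3).
\end{equation}
For $1\le k\le\sqrt m$, the small components therefore satisfy
\begin{equation}\label{small}
\E\sum_{e(\Gamma)\le k}\frac{e(\Gamma)^2}{m}\le\frac1m\sum_{i\le k}\E W_i=O(\eps_+k+\sqrt k).
\end{equation}

Let $y_1=\max\{y_0,(2\Delta/\sqrt m)^{1/2}\}$. Form $G'$ by deleting all edges at vertices that have at least four $y_1$-long half-edges. By Lemma~\ref{long}, the number $b$ of deleted edges satisfies
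\begin{equation}\label{b}
\E b=O(ny_1^4)=O(n\eps_+^4+\Delta^2).
\end{equation}
The core of $G'$ has maximum degree at most $3$. Moreover, a vertex and the trees behind its $y_1$-short half-edges have volume at most $2\Delta y_1^{-2}\le\sqrt m$. So Lemma~\ref{split} applies to every forest in $G'$, weighted by the degrees in $G$, for every $s\ge\sqrt m$.

Let $k\ge\sqrt m$, and consider the components of $G$ with at least $k$ edges. Take a maximal spanning forest of $G'$ on their vertices and split it with $s=\sqrt m$. This produces at most $b+3W_k/\sqrt m$ connected parts, each of volume at most $4\sqrt m$. The number of cut edges is at most $N$ plus the number of parts. Hence
\begin{equation}\label{large}
\sum_{e(\Gamma)\ge k}\Phi(\Gamma)\le N+b+5W_k/\sqrt m.
\end{equation}

For components of intermediate size we prove a law of large numbers. It uses the coding of components by excursions of a walk, as in Aldous~\cite{Ald}.

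\begin{lemma}\label{lln}
Let $t\to\infty$ with $t\le\sqrt m$ and $\eps\sqrt t/\sigma\to\lambda\in(-\infty,0]$. Let $\psi\ge0$ be continuous with compact support in $(0,\infty)$. Then, in probability,
\[
\frac{\sigma t^{3/2}}{2m}\sum_\Gamma\psi\Big(\frac{e(\Gamma)}t\Big)\to\int\psi\,d\nu_\lambda .
\]
If $t=\sqrt m$, then also
\[
\frac{\sigma t^{3/2}}{2m}\sum_\Gamma\psi\Big(\frac{e(\Gamma)}t\Big)\Phi(\Gamma)\to\int\psi(x)\,\E\varphi(\omega_x)\,\nu_\lambda(dx).
\]
\end{lemma}
\begin{proof}
We prove the second statement. For the first, replace $\Phi$ and $\varphi$ by $1$ and omit Step 2. Write $Y$ and $I$ for the left and right sides. Fix $A>0$, and sample $a=\lfloor A\sigma\sqrt t/2\rfloor$ independent uniform half-edges $h_i$. With $\Gamma_i$ the component of $h_i$, set
\[
Z=\sum_{i\le a}\frac{t}{e(\Gamma_i)}\,\psi\Big(\frac{e(\Gamma_i)}t\Big)\Phi(\Gamma_i).
\]

\emph{Step 1: the exploration walk.} For each $i$ in turn, discover the vertex of $h_i$ and explore depth first through its other half-edges. Then pair $h_i$ and explore the other side. A clash occurs if a sampled half-edge or a revealed partner belongs to a vertex already discovered. Until the first clash the vertices $v_1,v_2,\dots$ appear in degree-biased random order. After a clash we continue the sequence according to the same law.

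Let $S_j=\sum_{i\le j}(d_{v_i}-2)$. For $j=O(t)$, the increments have conditional mean $\eps+O(t\Delta^2/n)=\eps+o(t^{-1/2})$, conditional variance $\sigma^2+o(1)$ and bounded fourth moments. By the martingale functional central limit theorem, $S_{\lfloor tu\rfloor}/(\sigma\sqrt t)$ converges to $B_u+\lambda u$, where $B$ is a Brownian motion. In particular $S$ reaches $-2a$ after $O_p(t)$ steps.

Before a clash, the discovered vertices carry at most $S_j-\min_{i\le j}S_i+2=O_p(\sqrt t)$ unpaired half-edges, and their volume is $O_p(t\Delta)$. So the conditional clash probabilities sum to $O_p(t^{3/2}\Delta/n)=o_p(1)$. Thus a.a.s.\ the $\Gamma_i$ are distinct trees. Each consists of two rooted trees joined at their roots, and $S$ codes these $2a$ trees consecutively.

By Skorokhod's theorem we may assume that the rescaled walk converges almost surely, locally uniformly. The rooted trees of order $\Theta(t)$ then correspond to the excursions of $B_u+\lambda u$ above its running minimum before it hits $-A$. Distinct excursions start at distinct levels, so each such tree is joined to one of order $o(t)$. By It\^o's excursion theory, the lengths form a Poisson process of intensity $Ax\,\nu_\lambda(dx)$. Given their lengths, the excursions are independent Brownian excursions.

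\emph{Step 2: continuity of the cost.} Let $\Gamma$ correspond to the excursion $\omega$. We show that $\Phi(\Gamma)\to\varphi(\omega)$. The subtree of a vertex occupies the time interval from some $j$ to the next visit of the walk to $S_j-1$. Any limit of such intervals, after rescaling, is a branch.

Conversely, every nondegenerate branch is such a limit. First let $J$ be the closure of a component of $\{\omega>z\}$, where $z>0$ is not the value of a local minimum. Then $\omega$ takes values below $z$ arbitrarily close to both ends of $J$. So $J$ is the limit of the subtree intervals that start at the last time, before the midpoint of $J$, at which the rescaled walk of the tree is at most $z$. Now take any branch, at level $z$. If $\omega>z$ in its interior, it is a limit of such intervals $J$ from higher levels. Otherwise it contains a local minimum at level $z$ in its interior. Almost surely all local minima have distinct values, so the ends of the branch are not local minima. It is then a limit of intervals $J$ from lower levels.

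Both minimizations need only boundedly many cuts, since making no cut has bounded cost. The parts left by deleting edges are the classes defined by the corresponding intervals, up to $o(t)$ vertices. A part with $r$ vertices has volume $2r+O(1)$, so it contributes $(r/t)^2+o(1)$. The measures of the classes depend continuously on the ends of the intervals. This proves that $\Phi(\Gamma)\to\varphi(\omega)$.

\emph{Step 3: concentration.} By Steps 1 and 2, $Z$ converges in distribution to a Poisson sum with mean $AI$ and variance $O(A)$. On the other hand, given $G$, we have $\Gamma_i=\Gamma$ with probability $e(\Gamma)/m$. So, given $G$, the variable $Z$ is a sum of independent bounded nonnegative terms, with mean $(1+o(1))AY$ and variance $O(AY)$. Fix $\delta>0$ and let $A$ be large. On the event $|Y-I|>\delta$, Chebyshev's inequality gives $|Z/A-I|>\delta/2$ with conditional probability at least $1/2$. Hence $\limsup_n\mathbb P(|Y-I|>\delta)=O(1/(A\delta^2))$. Let $A\to\infty$.
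\end{proof}

\begin{remark}\label{numbers}
Since local minima have distinct values, any two branches are nested or have disjoint interiors. So $k$ branches give at most $k+1$ classes of positive measure, and $\varphi(\omega_x)\ge\min_k\{k+x^2/(k+1)\}$. This equals $x^2$ for $x\le\sqrt2$, and it is always at least $2x-1$.

For an upper bound, repeatedly remove a shortest branch whose remaining part has measure at least $1/\sqrt2$. Every branch is a limit of shorter branches or a union of two, so this measure $r$ is at most $\sqrt2$. Then $1+r^2\le3r/\sqrt2$. Hence $\varphi(\omega_x)\le\min\{x^2,3x/\sqrt2\}$. Integrating the two bounds shows that $0<F(\lambda)<\infty$ and $2.13<F(0)<2.33$.
\end{remark}

\subsection{Proof of point 1 of Theorem~\ref{critical}: below the window}
Apply Lemma~\ref{lln} with $t=\sigma^2/\eps^2=o(\sqrt m)$ and $\lambda=-1$. For $\psi(x)\le x^2$, \eqref{basic} gives
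\[
\Phi\ge\frac{t^2}m\sum_\Gamma\psi\Big(\frac{e(\Gamma)}t\Big)=\frac2{|\eps|}\Big(\int\psi\,d\nu_{-1}+o_p(1)\Big).
\]
Since $\int x^2\,d\nu_{-1}=1$, we get $\Phi\ge(2-o_p(1))/|\eps|$. It is now enough to show that $\E\Phi\le2/|\eps|$.

We count paths as in Janson~\cite{J2}. An ordered pair of distinct edges in one component is specified by $j\ge1$ distinct vertices, with an ordered pair of half-edges at each, such that consecutive vertices are joined through these half-edges. We have $\sum_vd_v(d_v-1)=2m(1+\eps)$, and at most $m$ terms of this sum are nonzero. By Maclaurin's inequality, the expected number of such structures is at most
\[
(2m(1+\eps))^j\prod_{i=1}^{j-1}\frac{1-i/m}{2m-2i+1}\le2m(1+\eps)^j .
\]
Therefore $\E\Phi\le\E\sum_\Gamma e(\Gamma)^2/m\le1+2(1+\eps)/|\eps|\le2/|\eps|$.\qed

\subsection{Proof of point 2 of Theorem~\ref{critical}: inside the window}
Let $\lambda\le0$. Then $\eps_+$ and $y_0$ are $o(m^{-1/4})$. Fix $\delta\in(0,1)$. By \eqref{WN}--\eqref{large}, the components with $e(\Gamma)/\sqrt m\notin[\delta,1/\delta]$ have expected total cost $(O(\sqrt\delta)+o(1))m^{1/4}$. Apply Lemma~\ref{lln} with $t=\sqrt m$ and $\mathbf 1_{[\delta,1/\delta]}\le\psi\le1$, and let $\delta\to0$. We obtain $\Phi\sim2F(\lambda)m^{1/4}/\sigma$, as required.

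Let $\lambda>0$. The same estimates with $k=\sqrt m$ give $\E\Phi=O(m^{1/4})$. By Theorem~\ref{giant} and \eqref{basic}, the largest component alone costs at least $(4\lambda/\sigma-o_p(1))m^{1/4}$.\qed

\subsection{Proof of point 3 of Theorem~\ref{critical}: above the window}
Now $\eps>0$, $\eps^4n\to\infty$ and $y_0=C_0\eps$. Lemmas~\ref{kernel} and~\ref{conn} and Theorem~\ref{giant} show that $K$ is a.a.s.\ connected, and that
\begin{equation}\label{rank}
N\sim\frac{4\eps^3m}{3\sigma^4},\qquad c(G)=N+O_p(\log n).
\end{equation}
Put $L=\log_2(1/\eps)$ and $w=\eps^{-2}L^{-4}$. An edge of $K$ corresponds to a path in the core. Its \emph{interior} consists of the inner vertices of this path and the trees hanging from them. The edge is \emph{light} if its interior has at most $w$ vertices.

\begin{lemma}\label{light}
The number $R$ of light edges is $o_p(N/L)$.
\end{lemma}
\begin{proof}
Fix distinct half-edges $h,h'$ at vertices $u,u'$ of degree at least $3$. A \emph{link} is a pairing of $h$, $h'$ and all half-edges of a set $X$ of at most $w$ further vertices, which would form a tree if $h$ and $h'$ belonged to two new leaves. Every light edge comes from a link.

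Replace $h'$ in a link by the half-edge of a vertex of degree $1$ outside $X$. This gives an equally likely partial pairing, in which a tree of order $|X|+1$ lies behind $h$. There are at least $n_1-w$ choices for the leaf, and each tree arises at most $|X|+1$ times. Lemma~\ref{long} with $y=k^{-1/2}$ therefore bounds the expected number of links from $h$ to $h'$ by
\[
\frac1{n_1-w}\Big(1+\sum_{1\le k\le w}O(k^{-1/2})\Big)=O(\sqrt w/n).
\]
If $u\ne u'$, a link gives an edge of $K$ only if two more half-edges at each of $u$ and $u'$ are $y_0$-long. Given the link, this has probability $O(d_u^2d_{u'}^2\eps^4)$, by Lemma~\ref{long} with $U=X\cup\{u,u'\}$. Summing over $h$ and $h'$, including the case $u=u'$, gives $\E R=O(n\eps^4\sqrt w+\sqrt w)=O(n\eps^3/L^2)$.
\end{proof}

\begin{lemma}\label{phiL}
We have $\Phi\ge N-(1+o_p(1))N/L$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be an optimal partition, and let $r$ be the number of its cut edges outside the core. These are bridges, so $|CC(G_{\mathcal A})|-|CC(G)|\ge r$. Let $H_0\subseteq K$ consist of the edges whose paths contain no cut edge. Then $c(G)-c(G_{\mathcal A})\ge c(K)-c(H_0)$. Form $H$ by deleting from $H_0$ the light edges and the at most $r$ edges whose interiors contain a cut edge. By \eqref{cut},
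\[
\cut(\mathcal A)\ge N-c(H_0)+r\ge N-R-c(H).
\]
A component $J$ of $H$ lies in a single part, together with the interiors of its edges. These interiors have volume at least $we(J)$. Hence
\[
\Phi\ge N-R-\sum_J\Big(c(J)-\frac{w^2e(J)^2}{4m}\Big).
\]
As $c(J)\le e(J)$, the terms with $e(J)\ge4m/w^2$ are not positive. The other components have cycle rank at most $4m\eps^4L^8$. For $k=1/(\eps L^9)$, this is a.a.s.\ at most $N/k$, and $\log_2k=(1+o(1))L$. By Lemmas~\ref{kernel} and~\ref{entropy}, their cycle ranks sum to at most $(1+o_p(1))N/L$. Lemma~\ref{light} completes the proof.
\end{proof}

Taking $k=\sqrt m$ in \eqref{WN}--\eqref{large} gives
\[
\Phi\le N+O_p(\eps\sqrt n+n\eps^4+\Delta^2)=(1+o_p(1))N.
\]
With Lemma~\ref{phiL} and \eqref{rank}, this proves the first assertion of point 3.

For the second assertion, we have $\eps^4n/L^2\to\infty$. Fix $\eta>0$ and set
\[
\ell=\lceil(1+\eta)L\rceil,\qquad\theta=\min\{L,(\eps^4n/L^2)^{1/3}\},\qquad s=\frac{\eps^2n}{\theta L}.
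\]
Then $\theta\to\infty$ and $s\ge\sqrt m$. Let $T$ be the forest given by Lemma~\ref{forest} for $G'$. The components of $G$ with at least $\sqrt m$ edges have total volume $O_p(\eps n)$. Inside them, split $T$ by Lemma~\ref{split}, which deletes $j=O_p(\theta L/\eps)$ edges. The resulting parts have volume at most $4s$, and the other parts are covered by \eqref{small}. Since $c(G')\le c(G)$,
\[
\Phi\le c(G)\Big(1-\frac1{(1+\eta)\ell}\Big)+b+Cj\big(c(G)2^{-\ell}+1\big)+O_p(\eps s+\eps\sqrt n).
\]
Here $j2^{-\ell}=O_p(L^2\eps^\eta)=o_p(1/L)$, and each of $b$, $j$, $\eps s$ and $\eps\sqrt n$ is $o_p(\eps^3n/L)$. As $\eta$ is arbitrary, Lemma~\ref{phiL} and \eqref{rank} give $c(G)-\Phi\sim N/L$. Finally,
\[
q^*(G)-\frac{n-|CC(G)|}{m}=\frac{c(G)-\Phi}{m},
\]
and Theorem~\ref{critical} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{gnp}]
Given its degrees, $G(n,p)$ is uniform. The proportions $n_j/n$ converge in probability to the Poisson distribution with mean $1$, for which $\sigma=1$. Markov's inequality gives $\sum_v\exp(d_v)=O_p(n)$. The numbers of edges and of paths of length two have variance $O(n)$, so $m\sim n/2$ and $\eps=np-1+O_p(n^{-1/2})$. Along subsequences, Skorokhod's theorem makes these relations hold almost surely. Theorem~\ref{critical} then applies conditionally on the degrees.
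\end{proof}

\section{Discussion}\label{disc}
Three questions remain open. First, Theorems~\ref{all} and~\ref{random} settle the extremal question of McDiarmid and Skerman only as $\gamma\to\infty$. They do not decide it for $\gamma=1$, and they do not give the value of $q^*(G_3(n))$.

Second, for $0<\lambda<\infty$ we determine the order of $1-q^*$ but not the constant. In that range the kernel has about $n^{1/4}$ edges, each carrying about $\sqrt n$ vertices. One then has to solve an optimization problem on a weighted random $3$-regular graph.

Third, our constant is exact because, in a $3$-regular graph, one more vertex on a path doubles the number of choices and uses up one unit of cycle rank. For $d$-regular graphs with $d\ge4$, we expect the cycle rank in the gain to be replaced by the binary logarithm of the number of $2$-regular subgraphs.

\end{document}
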